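\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Primitive groups with infinite subdegrees]{Orbital digraphs of primitive groups with infinite subdegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20 B 15; 20 E 08; 05 C 25}


\begin{abstract}
An {\em orbital} of a permutation group is an orbit on ordered pairs, and an {\em orbital digraph} has an orbital as its set of arcs. Building on work of M\"oller, Smith proved that a primitive group with only finite suborbits and more than one end has an essentially unique {\em canonical} orbital digraph, which has connectivity one and whose lobes have at most one end.

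We determine what happens when suborbits may be infinite. Uniqueness needs no hypothesis: the connectivity-one orbital digraphs of any primitive group have, pairwise, common refinements. Existence needs no hypothesis on suborbits if two ends of an orbital digraph are separated by finitely many edges. If they are separated by finitely many vertices, it is enough that the pairs from a single non-trivial suborbit lie in finitely many orbitals. This holds, for instance, if one such suborbit is finite or the point stabiliser has finite rank on it.

Without any hypothesis existence can fail in exactly two ways, and we construct examples of both. We also list all the connectivity-one orbital digraphs of a group that has a canonical one, and give a necessary and sufficient condition for an edge-transitive group on a block-cut-vertex tree to be primitive.
\end{abstract}

\maketitle

\section{Preliminaries}

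Unless we say otherwise, $G$ is a primitive group of permutations of an infinite set $\Omega$, with no restriction on its subdegrees. The main results are Theorems~\ref{thm:existence}, \ref{thm:unique} and~\ref{thm:structure}.

Permutations act on the right, and the elements of $\Omega$ are called {\em points}. We write $G_\alpha$ for the stabiliser of a point and $G_{\{\Sigma\}}$ for the setwise stabiliser of a set. A {\em congruence} is an invariant equivalence relation. An {\em orbital} is an orbit on $\Omega\times\Omega$. In an {\em orbital digraph} $(\Omega,(\alpha,\beta)^G)$, and in a {\em suborbit} $\beta^{G_\alpha}$, we always require $\beta\neq\alpha$. Edges, paths, cycles, valency and connectivity of a digraph are those of its underlying simple graph. A transitive group is primitive if and only if its point stabilisers are maximal, and this holds if and only if all its orbital digraphs are connected \cite{higman}.

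The {\em span} of a suborbit $\Delta=\beta^{G_\alpha}$ is the number of orbitals of $G$ that meet $\Delta\times\Delta$. It is finite if $\Delta$ is finite, and more generally if $G_\alpha$ has finitely many orbits on $\Delta\times\Delta$.

\medskip

A connected graph has {\em connectivity one} if it has a cut vertex. Its {\em lobes} are the maximal connected subgraphs having no cut vertex of their own. It is convenient to keep only the vertex sets of the lobes. A {\em lobe system} of a permutation group on $\Omega$ is an invariant family $\cL$ of subsets of $\Omega$, again called lobes, each with at least two points, such that the bipartite incidence graph $T_\cL$ on $\Omega\cup\cL$ is a tree. The system $\{\Omega\}$ is {\em trivial}. We write $\cL\leq\cM$, and say that $\cL$ is {\em finer} than $\cM$, if each lobe of $\cL$ is contained in a lobe of $\cM$.

The lobes of an orbital digraph $\Gamma$ of $G$ form a lobe system $\cL(\Gamma)$, which is non-trivial precisely when $\Gamma$ has connectivity one. In that case $T_{\cL(\Gamma)}$ is the block-cut-vertex tree. As in \cite{smith:orbital}, two orbital digraphs are {\em equivalent} if they have the same lobe system.

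Two points are {\em collinear} if they lie in a common lobe. We write $\cL_\alpha$ for the set of lobes containing $\alpha$. The points in a component of $T_\cL-\alpha$ form a {\em branch} at $\alpha$. The {\em lobe group} of $\Lambda\in\cL$ is the group induced on $\Lambda$ by $G_{\{\Lambda\}}$. A walk through consecutively collinear points that leaves a lobe at $\gamma$ can return to it only at $\gamma$. This gives the following observation.
\begin{itemize}
\item[$(*)$] If every edge of a graph on $\Omega$ joins collinear points, then each cycle lies in one lobe, and each path with both ends in a lobe lies in that lobe.
\end{itemize}

\begin{lemma}\label{lem:merge}
Let the edges of a connected graph be partitioned into classes, so that each class forms a connected subgraph and each cycle lies in one class. Then the incidence graph of vertices and classes is a tree.
\end{lemma}

\begin{proof}
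The incidence graph is connected. Suppose it has a cycle $\alpha_0,K_1,\alpha_1,\dots,K_n,\alpha_n=\alpha_0$. Joining $\alpha_{i-1}$ to $\alpha_i$ by a path in $K_i$ gives a closed walk with no repeated edge. Its edge set is a disjoint union of cycles, each lying in one class. So the path chosen in $K_1$ is a union of cycles, which is absurd.
\end{proof}

The next lemma is essentially \cite[Lemma 2.1 and Theorem 2.6]{smith:directed}. We include a short proof.

\begin{lemma}\label{lem:basic}
Let $\alpha,\beta$ be distinct points of a lobe $\Lambda$ in a lobe system $\cL$ of $G$. Let $H$ be the lobe group of $\Lambda$, and let $\Gamma=(\Omega,(\alpha,\beta)^G)$.
\begin{enumerate}
\item $G$ is transitive on the edges of $T_\cL$, and $H$ is primitive and not regular. In particular $|\Lambda|\geq3$.
\item $\Gamma$ induces on $\Lambda$ an orbital digraph of $H$. The lobes of that digraph and their images under $G$ are the lobes of $\Gamma$. In particular $\cL(\Gamma)\leq\cL$.
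\item $\cL$ is a minimal lobe system if and only if $H$ has no orbital digraph of connectivity one.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ is connected, $(*)$ shows that it induces a connected digraph on every lobe. So every lobe contains an arc, and $G$ is transitive on $\cL$. An element taking one arc in $\Lambda$ to another must fix $\Lambda$, so the digraph induced on $\Lambda$ is $(\Lambda,(\alpha,\beta)^H)$. Every cycle of $\Gamma$ lies in a member of $\cL$, and (2) follows.

This applies to every choice of $\alpha,\beta\in\Lambda$. If $H\neq1$, choosing them in one $H$-orbit shows that $H$ is transitive, and hence primitive. If $H=1$ then $|\Lambda|=2$. Suppose $H$ is trivial or regular. Then $|\Lambda|$ is a prime $p$, and $\Gamma$ induces on each lobe a directed $p$-cycle or, when $p=2$, possibly a single arc. As $T_\cL$ is a tree, there is a map $\Omega\to\mathbb Z/p\mathbb Z$ that increases by $1$ along each arc, and it is unique up to an additive constant. Its $p$ fibres form an invariant partition of the infinite set $\Omega$, contrary to primitivity. This proves (1).

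By (2), a connectivity-one orbital digraph of $H$ gives a lobe system strictly finer than $\cL$. Conversely, if $\cL'<\cL$, choose $\alpha,\beta\in\Lambda$ collinear in $\cL'$. Then $\cL(\Gamma)\leq\cL'<\cL$, so the digraph induced on $\Lambda$ has a cut vertex.
\end{proof}

\begin{lemma}\label{lem:coarse}
Let $\cL$ be a lobe system of $G$. There is an order isomorphism $\sim\;\mapsto\cL/{\sim}$ from the $G_\alpha$-congruences on $\cL_\alpha$ to the lobe systems $\cM\geq\cL$. Two members of $\cL_\alpha$ lie in the same lobe of $\cL/{\sim}$ if and only if they are related by $\sim$. The same condition decides whether the corresponding branches at $\alpha$ lie in one branch of $\cL/{\sim}$.
\end{lemma}

\begin{proof}
Let $X$ be the collinearity graph of $\cL$. Given $\sim$, transport it by $G$ to every point. Merge two lobes whenever they are related at a common point, and take the transitive closure. By Lemma~\ref{lem:merge}, applied to $X$, the resulting unions form a lobe system $\cL/{\sim}$. A shortest chain of merges between two lobes is a walk in $T_\cL$ without backtracking. Hence two members of $\cL_\alpha$ are merged only if they are related by $\sim$.

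Conversely, let $\cM\geq\cL$. By $(*)$, each lobe of $\cM$ is connected in $X$, so it is a connected union of lobes of $\cL$. Thus $\cM=\cL/{\sim}$, where $\sim$ is the relation of lying in the same lobe of $\cM$. Both constructions preserve order. Finally, a branch of $\cL$ at $\alpha$ is connected in $X-\alpha$, so it lies in a single branch of $\cM$.
\end{proof}

\section{Ends of graphs}

A connected graph has {\em more than one end} if deleting some finite set of vertices leaves two components that contain half-lines. In a vertex-transitive graph it is enough that a finite set separates two infinite sets. This follows from K\"onig's lemma when the valency is finite, and is immediate otherwise. In particular, a vertex-transitive graph of connectivity one has more than one end.

A connected vertex-transitive graph has {\em more than one edge-end} if its vertex set is the union of two disjoint infinite sets joined by only finitely many edges. It then has more than one end, and the converse holds if the graph is locally finite.

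When all subdegrees are finite, the ends do not depend on the orbital digraph \cite[Lemma 2.2]{smith:orbital}. In general they do. Let $Y$ be the connectivity-one graph in which each lobe is a countably infinite complete graph and each vertex lies in two lobes. Then $\aut Y$ is primitive \cite[Theorem 4.2]{jw77}, and $Y$ has infinitely many ends. The orbital graph joining vertices at distance two in $Y$ remains connected after any finite set is deleted, so it has one end.

For edge-ends we use Dunwoody's structure tree.

\begin{thm}[\cite{dunwoody82}; see {\cite[Chapter II]{dd}}]\label{thm:edgetree}
Let $G$ act vertex-transitively on a connected graph $X$ with more than one edge-end. Then $G$ acts on a tree $T$ with at least one edge, and there is an equivariant map $VX\to VT$ with the following property. For every edge $e$ of $T$, the preimages of the two components of $T-e$ are infinite and are joined by only finitely many edges of $X$. \qed
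\end{thm}

The corresponding theory for vertex cuts is due to Dunwoody and Kr\"on \cite{dk}. We need only a simple case, which we prove by their method of minimising crossings.

\begin{lemma}\label{lem:vertextree}
Let $G$ act vertex-transitively on a connected graph $X$ of infinite valency and finite connectivity $\kappa$. Then $G$ acts edge-transitively on a tree $T$ without leaves, and there are subtrees $T_\alpha$, for $\alpha\in VX$, such that $T_{\alpha^g}=(T_\alpha)^g$, each $T_\alpha$ contains an edge, and each edge of $T$ lies in $T_\alpha$ for exactly $\kappa$ vertices $\alpha$.
\end{lemma}

\begin{proof}
Call $S$ a {\em separator} if $|S|=\kappa$ and $X-S$ is disconnected. All components of $X-S$ are then infinite. By the minimality of $\kappa$, each vertex of $S$ has a neighbour in each of them.

Two given vertices are separated by only finitely many separators (compare \cite{halin}). Indeed, in any graph there are only finitely many inclusion-minimal sets of size $k$ separating them. Such a set contains an inner vertex of a fixed path between them, and we may delete that vertex and use induction on $k$.

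Say that a separator $Z$ {\em crosses} $S$ if it meets two components of $X-S$. Every component of $X-Z$ then has neighbours in both of these, and so meets $S$. Thus crossing is symmetric, and a separator crossing $S$ meets every component of $X-S$. It also separates two vertices of $S$, so the number $c(S)$ of separators crossing $S$ is finite.

Choose $S$ with $c(S)$ least, and suppose that an image $S'$ of $S$ crosses $S$. Write $VX\setminus S=P\sqcup Q$ and $VX\setminus S'=P'\sqcup Q'$, where the four parts are non-empty unions of components. All four are infinite, so after exchanging $P'$ and $Q'$ if necessary, both $P\cap P'$ and $Q\cap Q'$ are non-empty. Put
\begin{align*}
S_1&=(S\cap P')\cup(S\cap S')\cup(S'\cap P),\\
S_2&=(S\cap Q')\cup(S\cap S')\cup(S'\cap Q).
\end{align*}
Then $S_1$ separates $P\cap P'$ from $Q\cup Q'$, and $S_2$ separates $Q\cap Q'$ from $P\cup P'$. Since $|S_1|+|S_2|=2\kappa$, both are separators. A separator crossing $S_1$ meets $P\cap P'$ and $Q\cup Q'$, so it crosses $S$ or $S'$. The same holds for $S_2$. One crossing both $S_1$ and $S_2$ meets $P\cap P'$ and $Q\cap Q'$, so it crosses both $S$ and $S'$. Finally, $S'$ crosses $S$ but crosses neither $S_1$ nor $S_2$. Hence $c(S_1)+c(S_2)<2c(S)$, a contradiction. So no two images of $S$ cross.

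Fix a component $C$ of $X-S$, and put $C^*=VX\setminus(C\cup S)$. Let $E$ be the set of images under $G$ of the pairs $(C,C^*)$ and $(C^*,C)$. For $e=(P,Q)$ write $\bar e=(Q,P)$ and $S_e=VX\setminus(P\cup Q)$. For $e'=(P',Q')$ write $e\leq e'$ if $P\subseteq P'$ and $Q\supseteq Q'$. This partial order is reversed by $e\mapsto\bar e$, and it has three further properties.

First, $e\leq e'$ and $e\leq\bar e'$ never hold together, because $P\neq\emptyset$.

Second, $e$ is comparable with $e'$ or with $\bar e'$. This is clear if $S_e=S_{e'}$, since two components of $X-S_e$ are equal or disjoint. Otherwise $S_{e'}\setminus S_e$ lies in one component $D$ of $X-S_e$, and $S_e\setminus S_{e'}$ lies in one component $D'$ of $X-S_{e'}$. Any component of $X-S_e$ other than $D$ avoids $S_{e'}$ and has a neighbour in $D'$, so it lies in $D'$. The symmetric statement also holds. Orienting $e$ and $e'$ so that $D\subseteq Q$ and $D'\subseteq P'$, we obtain $e\leq e'$.

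Third, intervals are finite. Fix a vertex in $P$ and a vertex in $Q'$. If $e\leq f\leq e'$ then $S_f$ separates these vertices, and one side of $f$ is the component of $X-S_f$ containing one of them.

By \cite[Theorem 2.1]{dunwoody79}, a partially ordered set with an order-reversing involution and these three properties is canonically the set of directed edges of a tree $T$, in which $e\leq e'$ means that a directed geodesic begins with $e$ and ends with $e'$. Let $T_\alpha$ be the union of the edges $e$ with $\alpha\in S_e$. It is non-empty by transitivity. It is a subtree, because $e\leq f\leq e'$ implies $S_e\cap S_{e'}\subseteq S_f$. Lastly, given $e=(P,Q)$, choose $f$ such that $S_f$ meets $Q$. Then neither $f\leq e$ nor $\bar f\leq e$ holds, so $e<f$ or $e<\bar f$. Hence $T$ has no leaves.
\end{proof}

\section{The canonical orbital digraph}

M\"oller \cite{moller} found the connectivity-one graphs associated with a locally finite primitive graph with more than one end. Smith carried this over to arbitrary primitive groups with finite subdegrees, and proved uniqueness.

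\begin{thm}[{\cite[Theorems 3.11 and 4.4]{smith:orbital}}]\label{thm:smith}
Suppose all subdegrees of $G$ are finite and some orbital digraph has more than one end. Then $G$ has an orbital digraph of connectivity one whose lobes have at most one end, and any two such digraphs are equivalent. \qed
\end{thm}

This theorem underlies the later classification of closed primitive groups with finite subdegrees \cite{smith:structure}. The closest result we know for infinite valency is that of Hamann and Pott \cite[Theorem 1.1]{hp}: a connected $2$-distance-transitive graph with more than one end has connectivity one and complete lobes.

Since ends may now depend on the orbital digraph, we place the condition on the lobe group. An orbital digraph of $G$ is {\em canonical} if it has connectivity one and no orbital digraph of its lobe group has more than one end. Its lobes then have at most one end. By Lemma~\ref{lem:basic} they are pairwise isomorphic and have at least three vertices, the lobe group is primitive and not regular, and the lobe system is minimal. For finite subdegrees this is the definition in \cite{smith:orbital}, by Lemma 2.2 of that paper.

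\begin{thm}\label{thm:existence}
Let $G$ be a primitive group of permutations of an infinite set.
\begin{enumerate}
\item $G$ has an orbital digraph with more than one edge-end if and only if it has a canonical orbital digraph whose lobes are locally finite.
\item If $G$ has an orbital digraph with more than one end, and some suborbit of $G$ has finite span, then $G$ has a canonical orbital digraph.
\end{enumerate}
\end{thm}

Each part contains the existence statement of Theorem~\ref{thm:smith}. Part (1) also covers the box products $H\boxtimes F$ of \cite{smith:product}, where $H$ is primitive and not regular with finite subdegrees and $F$ is any infinite transitive group. Part (2) covers the group $\aut Y$ of Section~2, whose suborbits are all infinite. It also applies whenever one suborbit is finite, which by Evans \cite{evans} does not force the others to be finite.

We need five lemmas. The first is a no-cancellation argument, in the spirit of the proof of \cite[Theorem 2.5]{smith:directed}.

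\begin{lemma}\label{lem:straight}
Let $r,n\geq1$, and let $\alpha_0,v_1,\alpha_1,\dots,v_n,\alpha_n$ be vertices of a tree $T$. Suppose that $d(\alpha_{i-1},\alpha_i)=2r$ and that $v_i$ is the midpoint of $[\alpha_{i-1},\alpha_i]$ for each $i$, and that $v_i\neq v_{i+1}$ for $i<n$. Then $d(\alpha_0,\alpha_n)\geq2r$, and $\alpha_1$ and $\alpha_n$ lie in the same component of $T-v_1$.
\end{lemma}

\begin{proof}
For $1\leq i<n$, the distinct vertices $v_i$ and $v_{i+1}$ are equidistant from $\alpha_i$, so neither lies on the geodesic from $\alpha_i$ to the other. Put $v_0=\alpha_0$ and $v_{n+1}=\alpha_n$. Then for $1\leq i\leq n$, one component of $T-v_i$ contains $v_{i-1}$ and $\alpha_{i-1}$, and a different component contains $v_{i+1}$ and $\alpha_i$. So the concatenation of $[v_0,v_1],\dots,[v_n,v_{n+1}]$ is a geodesic. Its first and last pieces have length $r$, and both claims follow.
\end{proof}

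The next lemma is the main tool for both existence and uniqueness.

\begin{lemma}\label{lem:key}
Let $G$ act on a tree $T$ in which $\Omega$ is an orbit of vertices, and suppose all distances between points of $\Omega$ are even. Let $2r$ be the least distance between distinct points.
\begin{enumerate}
\item Every lobe system of $G$ has two collinear points at distance $2r$.
\item There is a lobe system $\cK$ such that each $K\in\cK$ consists of points at distance $r$ from some vertex $w_K$ of $T$. Moreover, two points of $\Omega$ lie in the same component of $T-w_K$ if and only if they lie in the same component of $T_\cK-K$.
\end{enumerate}
In particular, if $G$ acts on any tree with unbounded orbits, and $G_\alpha$ has a bounded orbit there, then $G$ has an orbital digraph of connectivity one.
\end{lemma}

\begin{proof}
Let $\cL$ be any lobe system, for instance the trivial one. Choose distinct collinear points $\alpha,\beta$ whose distance $2s$ in $T$ is least, and let $\Gamma=(\Omega,(\alpha,\beta)^G)$. Label each edge of $\Gamma$ by the midpoint in $T$ of its two ends.

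We claim that the label is constant on each cycle of $\Gamma$. By $(*)$ the cycle lies in a lobe of $\cL$, so distinct vertices on it are at distance at least $2s$. If the label is not constant, divide the cycle into maximal paths of constant label. The two ends of such a path are distinct and lie at distance $s$ from its label, so they are at distance exactly $2s$. Lemma~\ref{lem:straight} now shows that the starting point of the cycle is at distance at least $2s$ from itself. This proves the claim.

For each label $w$, take the connected components of the graph formed by the edges labelled $w$. By Lemma~\ref{lem:merge}, their vertex sets form a lobe system $\cK$. Write $w_K$ for the label belonging to $K\in\cK$. All points of $K$ are at distance $s$ from $w_K$, and $G_{\{K\}}$ fixes $w_K$. Lying in the same component of $T-w_K$ is therefore a $G_{\{K\}}$-congruence on $K$. It is not universal, because $K$ contains an edge labelled $w_K$. By Lemma~\ref{lem:basic}(1) it is equality. So $w_K$ is the midpoint of any two distinct points of $K$.

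Distinct members of $\cK$ with a common point have distinct labels. Hence Lemma~\ref{lem:straight} applies to every geodesic $\alpha_0,K_1,\alpha_1,\dots,K_n,\alpha_n$ of $T_\cK$, with $v_i=w_{K_i}$. It shows that any two distinct points are at distance at least $2s$. So $s=r$, which proves (1). It also shows that each point of $\Omega$ lies in the same component of $T-w_K$ as the point of $K$ nearest to it in $T_\cK$. This proves (2).

For the last statement, subdivide every edge of the tree. Then $G_\alpha$ fixes a vertex $v$, and $G_v=G_\alpha$ by maximality. So we may identify $\Omega$ with $v^G$, and all distances in $\Omega$ are even. The lobes of $\cK$ are bounded and $\Omega$ is not, so $\cK$ is non-trivial. Now apply Lemma~\ref{lem:basic}(2).
\end{proof}

For locally finite graphs, the use of structure trees in the next proof goes back to \cite{moller}.

\begin{lemma}\label{lem:edge}
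If an orbital digraph $\Gamma$ of $G$ has more than one edge-end, then $G$ has a non-trivial lobe system whose lobe group has only finite suborbits.
\end{lemma}

\begin{proof}
Take $T$ from Theorem~\ref{thm:edgetree} and subdivide its edges. The map $\Omega\to VT$ is not constant, so it is injective by primitivity. Regard $\Omega$ as a subset of $VT$. It is unbounded, since otherwise the subtree it spans would have a leaf, and the edge at that leaf would cut off a single point. So the system $\cK$ of Lemma~\ref{lem:key}(2) is non-trivial.

Fix $K\in\cK$, and let $\pi:\Omega\to K$ be the nearest-point map in $T_\cK$. Each fibre of $\pi$ is the set of points on one side of an edge of $T$ at $w_K$. So only finitely many edges of $\Gamma$ leave it. Join $\pi(\gamma)$ to $\pi(\delta)$ whenever these are distinct and $\gamma,\delta$ are adjacent in $\Gamma$. This defines a connected, locally finite graph on $K$ that is invariant under $G_{\{K\}}$. Hence all suborbits of the lobe group are finite.
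\end{proof}

A {\em translation} of a tree is an automorphism that shifts a two-way infinite path, its {\em axis}, along itself. The axis lies in every non-empty subtree invariant under the translation. A group of automorphisms containing no translation fixes a vertex, an edge or an end \cite[Proposition 3.4]{tits}. Our use of the span below is related to the counting of cuts between vertices at distance two in \cite{hp}.

\begin{lemma}\label{lem:translation}
Suppose $G$ has an orbital digraph $\Gamma$ with more than one end, but none of connectivity one. Then $\Gamma$ has infinite valency, and $G_\alpha$ contains a translation of the tree $T$ given by Lemma~\ref{lem:vertextree}. Moreover, every suborbit of $G$ has infinite span.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:edge}, $\Gamma$ is not locally finite, so Lemma~\ref{lem:vertextree} applies. The orbits of $G$ on $T$ are unbounded, because $G$ is edge-transitive and $T$ has no leaves. By Lemma~\ref{lem:key}, the orbits of $G_\alpha$ are also unbounded.

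The group $G$ has at most $\kappa$ orbits on pairs $(\gamma,e)$ with $e$ an edge of $T_\gamma$. So $G_\alpha$ has at most $\kappa$ orbits on the edges of $T_\alpha$. If $G_\alpha$ contained no translation, it would fix an end of $T_\alpha$, and each of its elements would fix pointwise a half-line in that end. The edges of a half-line in that end would then lie in distinct orbits, which is impossible. So $G_\alpha$ contains a translation $g$. Let $L$ be its axis.

Suppose $\Delta=\beta^{G_\alpha}$ has finite span. The distance between $T_\gamma$ and $T_\delta$ depends only on the orbital of $(\gamma,\delta)$, so it is bounded for $\gamma,\delta\in\Delta$. Let $\gamma\in\Delta$. If $T_\gamma$ contained no half-line of $L$, its nearest-point projection to $L$ would be finite, and the distance from $T_\gamma$ to $T_{\gamma^{g^n}}$ would tend to infinity with $n$. So $T_\gamma$ contains a half-line of $L$. Since each edge lies in only $\kappa$ of the subtrees, $|\Delta|\leq2\kappa$.

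The digraph $(\Omega,(\alpha,\beta)^G)$ therefore has finite out-valency. Let $R(\gamma)$ be the set of points reachable from $\gamma$ by directed paths, including $\gamma$ itself. Each $\delta\in R(\alpha)$ has a finite $G_\alpha$-orbit, so it is fixed by a positive power of $g$, and hence $L\subseteq T_\delta$. Thus $|R(\alpha)|\leq\kappa$. For every arc $(\gamma,\delta)$ we have $R(\delta)\subseteq R(\gamma)$. These finite sets have the same size, so they are equal. As the digraph is connected, $R(\alpha)=\Omega$, contradicting the fact that $\Omega$ is infinite.
\end{proof}

\begin{lemma}\label{lem:span}
Suppose $\Delta=\beta^{G_\alpha}$ has finite span $s$. Then every chain of lobe systems of $G$ has at most $s$ members, and every lobe group has a suborbit of span at most $s$.
\end{lemma}

\begin{proof}
Let $\cL$ be a lobe system, and measure distances in $T_\cL$. Points $\gamma,\delta\in\Delta$ lie in the same branch at $\alpha$ if and only if $d(\gamma,\delta)<2d(\alpha,\beta)$. So this relation on $\Delta$ is the intersection of $\Delta\times\Delta$ with a non-empty union of orbitals. By Lemma~\ref{lem:basic}(1), $\Delta$ meets every branch at $\alpha$. By Lemma~\ref{lem:coarse}, the relation therefore grows strictly when $\cL$ is replaced by a strictly coarser system. This bounds the length of chains.

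Let the geodesic from $\alpha$ to $\beta$ begin $\alpha,\Lambda,\gamma$, and put $C=G_\alpha\cap G_{\{\Lambda\}}$. Then $\gamma^C$ is a suborbit of the lobe group. If $a,b\in C$ and $\gamma^a\neq\gamma^b$, the geodesic from $\beta^a$ to $\beta^b$ has $\gamma^a,\Lambda,\gamma^b$ as its three middle vertices. So the $G$-orbit of $(\beta^a,\beta^b)$ determines the $G_{\{\Lambda\}}$-orbit of $(\gamma^a,\gamma^b)$. Hence $\gamma^C$ has span at most $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We begin with (2). By Lemma~\ref{lem:span}, $G$ has a minimal lobe system $\cL$, and its lobe group $H$ has a suborbit of finite span. By Lemma~\ref{lem:basic}, $H$ is primitive and has no orbital digraph of connectivity one. So no orbital digraph of $H$ has more than one end: this is trivial if $H$ is finite, and follows from Lemma~\ref{lem:translation} otherwise. In particular $\cL$ is non-trivial. An orbital digraph whose arcs join collinear points has lobe system $\cL$, by minimality, and is canonical.

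For (1), suppose an orbital digraph has more than one edge-end. Let $K$ be a lobe of the system given by Lemma~\ref{lem:edge}, and let $H$ be its lobe group. If some orbital digraph of $H$ has more than one end, then by (2) we may choose an arc $(\alpha,\beta)$ of a canonical orbital digraph of $H$. Otherwise choose any distinct $\alpha,\beta\in K$. In either case Lemma~\ref{lem:basic}(2) describes the lobes of $(\Omega,(\alpha,\beta)^G)$. They are locally finite, and the stabiliser of a lobe contained in $K$ fixes $K$. So this digraph is canonical.

Conversely, let $\Lambda$ be a locally finite lobe of a canonical orbital digraph, and let $\alpha\in\Lambda$. The branch at $\alpha$ through $\Lambda$ is infinite, and so is its complement. The only edges between them are the finitely many edges of $\Lambda$ at $\alpha$.
\end{proof}

\section{Uniqueness}

The proof of uniqueness in \cite{smith:orbital} uses the invariance of ends and the fact that a point lies in only finitely many lobes. Neither is available here. Lemma~\ref{lem:key} replaces both, and compares arbitrary lobe systems.

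\begin{thm}\label{thm:unique}
Let $G$ be any primitive group of permutations of an infinite set. For any two lobe systems of $G$, some orbital digraph has a lobe system finer than both. Consequently, a minimal lobe system is finer than every lobe system, and any two canonical orbital digraphs of $G$ are equivalent.
\end{thm}

\begin{proof}
Given $\cL$ and $\cM$, apply Lemma~\ref{lem:key}(1) to $\cL$ and the tree $T_\cM$, where $r=1$. We obtain distinct points $\alpha,\beta$ that are collinear in both systems. By Lemma~\ref{lem:basic}(2), the lobe system of $(\Omega,(\alpha,\beta)^G)$ is finer than both. If $\cL$ is minimal then this system equals $\cL$, so $\cL\leq\cM$. The last statement follows because canonical orbital digraphs have minimal lobe systems.
\end{proof}

The canonical orbital digraphs of a group with finite subdegrees are listed in \cite[Theorem 4.5]{smith:orbital}. We can now list all those of connectivity one. Let $\cL$ be the lobe system of a canonical orbital digraph, and fix a point $\alpha$. Consider a geodesic
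\[\beta=\beta_0,\ \Lambda_1,\ \beta_1,\ \dots,\ \Lambda_n,\ \beta_n=\gamma\]
of $T_\cL$. The {\em turns} of $(\beta,\gamma)$ are the pairs $(\Lambda_i^g,\Lambda_{i+1}^g)$, where $1\leq i<n$ and $\beta_i^g=\alpha$. They generate a $G_\alpha$-congruence $\sim_{\beta\gamma}$ on $\cL_\alpha$.

\begin{thm}\label{thm:list}
With this notation, the orbital digraph $\Gamma=(\Omega,(\beta,\gamma)^G)$ has lobe system $\cL/{\sim_{\beta\gamma}}$. It has connectivity one if and only if $\sim_{\beta\gamma}$ is not universal, and it is canonical if and only if $n=1$.

If $\cL_\alpha$ is finite, the equivalence classes of connectivity-one orbital digraphs correspond bijectively to the non-universal $G_\alpha$-congruences on $\cL_\alpha$. In all cases, there is just one class if and only if $G_\alpha$ is primitive on $\cL_\alpha$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:unique} and Lemma~\ref{lem:coarse}, every lobe system has the form $\cL/{\sim}$. The points $\beta,\gamma$ are collinear in it if and only if $\Lambda_1,\dots,\Lambda_n$ are all merged, that is, if and only if $\sim$ contains every turn. By Lemma~\ref{lem:basic}(2), $\cL(\Gamma)$ is the finest system in which $\beta,\gamma$ are collinear. This proves the first paragraph.

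Since $G$ is transitive on the edges of $T_\cL$, a geodesic can be extended by any prescribed turn. So every congruence generated by finitely many pairs has the form $\sim_{\beta\gamma}$. This gives the bijection when $\cL_\alpha$ is finite. It also gives the last statement, because a transitive group is imprimitive exactly when some pair of distinct elements generates a non-universal congruence.
\end{proof}

\section{Groups with no canonical orbital digraph}

One would like to omit the condition on the span from Theorem~\ref{thm:existence}(2). This is impossible, even if every orbital digraph has more than one end and connectivity one is relaxed to any fixed bound. The construction is modelled on the Farey graph, which illustrates vertex cuts in \cite{dk}.

\begin{thm}\label{thm:example1}
For each $k\geq2$ there is a primitive group $G$ of countably infinite degree such that every orbital digraph has more than one end, and the least connectivity of an orbital digraph is $k$. When $k=2$, the stabiliser of any two distinct points has only finite orbits.
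\end{thm}

\begin{proof}
We build a graph $X$ from {\em cells}, which are complete graphs on $2k$ vertices. A {\em face} is a $k$-subset of a cell. Begin with one cell. At each stage, for every face lying in only one cell, add $k$ new vertices that form a second cell with that face. The cells and faces are the vertices and edges of a locally finite tree $T$. The cells containing a vertex $\alpha$ form a subtree $T_\alpha$, and two vertices of $X$ are adjacent exactly when their subtrees meet.

Let $G=\aut X$. The cells are the maximal cliques, so $G$ acts on $T$. Working outwards one cell at a time, we see that every bijection between two cells extends to an automorphism. In particular $X$ is an orbital graph of $G$. In the same way, if $F$ is a face of a cell $Q$, then every permutation of $Q\setminus F$ extends to an automorphism fixing pointwise all cells on the other side of $F$. Deleting a face disconnects $X$. Deleting fewer than $k$ vertices does not, because adjacent cells still share a vertex.

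Let $\Gamma=(VX,(\alpha,\beta)^G)$. We claim that any two vertices adjacent in $X$ have at least $k$ common neighbours in $\Gamma$. If $\alpha,\beta$ are adjacent in $X$, they have $2k-2\geq k$. Otherwise let $Q_0,\dots,Q_s$ be the shortest path from $T_\alpha$ to $T_\beta$. Then $\alpha\in Q_0\setminus Q_1$ and $\beta\in Q_s\setminus Q_{s-1}$, and these two $k$-sets can be permuted independently. So every vertex of the first set is adjacent in $\Gamma$ to every vertex of the second. The claim follows because $G$ is transitive on the edges of $X$. Consequently $\Gamma$ remains connected when fewer than $k$ vertices are deleted. Thus $G$ is primitive, and every orbital digraph has connectivity at least $k$.

Fix a face $F$. Both ends of any arc of $\Gamma$ joining the two sides of $F$ lie in cells within a bounded distance of $F$ in $T$. There are only finitely many such cells, so a finite set separates two infinite sets in $\Gamma$. Hence $\Gamma$ has more than one end.

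If $k=2$, two distinct vertices either form a face or have disjoint subtrees. In both cases their stabiliser fixes an edge of the locally finite tree $T$, and so has finite orbits.
\end{proof}

For $k=2$ the graph $X$ is primitive of connectivity two, which Jung and Watkins \cite{jw89} showed is impossible for infinite locally finite graphs.

The second example has many connectivity-one orbital digraphs, but their lobes can be split indefinitely. This contrasts with the accessibility of locally finite primitive graphs proved in \cite{moller}.

\begin{thm}\label{thm:example2}
There is a primitive group of countably infinite degree in which any two distinct points are separated by a cut vertex of some orbital digraph. It has no minimal lobe system, and hence no canonical orbital digraph.
\end{thm}

\begin{proof}
For $n\geq1$, let $\Pi_n$ be the free group on the symbols $x_u$, where $u$ is a word of length $n$ in $\{0,1,2\}$. Embed $\Pi_n$ in $\Pi_{n+1}$ by setting
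\[x_u=x_{u0}^{-1}x_{u1}.\]
This substitution takes reduced words to reduced words. Let $\Pi$ be the union of the groups $\Pi_n$, and let $\Pi^u$ be the subgroup generated by all $x_v$ such that $v$ begins with $u$. For each $n$, the group $\Pi$ is the free product of the $\Pi^u$ with $|u|=n$, since the corresponding decompositions of the groups $\Pi_N$, for $N\geq n$, are compatible.

Let $\cM_n$ be the family of left cosets of these factors. By the normal form theorem its incidence graph is a tree, and the branch at $1$ through $\Pi^u$ consists of the elements whose first syllable lies in $\Pi^u$. Let $G$ be the group of all permutations of $\Pi$ that preserve every $\cM_n$. It contains the left translations, so it is transitive. Each $\cM_n$ is a lobe system of $G$, and $\cM_{n+1}\leq\cM_n$.

We need two further kinds of element of $G$. Let $u$ be a word, possibly empty, and let $\sigma$ be a permutation of $\{0,1,2\}$. Send $x_{uiw}$ to $x_{ui^\sigma w}$ for every letter $i$ and word $w$, and fix all other $x_v$ with $|v|>|u|$. This defines an automorphism $\theta_{u,\sigma}$ of $\Pi$. It permutes the factors $\Pi^v$ of any given length $|v|>|u|$, and leaves each $\Pi^v$ with $|v|\leq|u|$ invariant. So it lies in $G$ and fixes $1$. The automorphisms with $|u|<n$ together permute the basis of $\Pi_n$ transitively.

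Now let $\sigma=(i\;j)$, and let $W$ be the union of the branches of $\cM_{|u|+1}$ at $1$ through $\Pi^{ui}$ and $\Pi^{uj}$. Let $\tau_{u,\sigma}$ be the involution that agrees with $\theta_{u,\sigma}$ on $W$ and fixes all other points. A lobe of any $\cM_N$ is contained in $W\cup\{1\}$, or is disjoint from $W$, or is a subgroup $\Pi^v$ with $|v|\leq|u|$. In each case $\tau_{u,\sigma}$ takes it to a lobe of $\cM_N$. So $\tau_{u,\sigma}\in G$.

Let $\equiv$ be a $G$-congruence other than equality. The class $B$ of $1$ is a subgroup of $\Pi$, and it contains some $y\neq1$. Take any $n$ with $y\in\Pi_n$. In $\Pi_{n+1}$, the reduced word for $y$ ends in $x_{ui}^{-1}x_{uj}$, where $|u|=n$ and $\{i,j\}=\{0,1\}$. Write $y=zx_{uj}$. Then $z^{-1}\equiv x_{uj}$, and the reduced word for $z^{-1}$ begins with $x_{ui}$. The element $\tau_{u,(j\;2)}$ fixes $z^{-1}$ and takes $x_{uj}$ to $x_{u2}$. Hence $x_{uj}\equiv x_{u2}$, so $x_{uj}^{-1}x_{u2}\in B$. Applying a suitable $\theta_{u,\sigma}$ gives $x_u\in B$, and therefore $\Pi_n\leq B$. This holds for all large $n$, so $B=\Pi$ and $G$ is primitive.

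Finally, if $1\neq y\in\Pi_n$, then $y$ has at least two syllables in the decomposition defining $\cM_{n+1}$. So $1$ and $y$ are separated by a cut vertex of any orbital digraph whose arcs lie in the lobes of $\cM_{n+1}$. By Theorem~\ref{thm:unique}, two points collinear in a minimal lobe system would be collinear in every $\cM_n$. Hence there is no minimal lobe system.
\end{proof}

\section{The structure of infinite primitive groups}

The two examples illustrate the only ways in which a canonical orbital digraph can fail to exist.

\begin{thm}\label{thm:structure}
Let $G$ be any primitive group of permutations of an infinite set, having an orbital digraph with more than one end. Exactly one of the following holds, and each case occurs.
\begin{enumerate}
\item[(a)] $G$ has a canonical orbital digraph, unique up to equivalence. If $\Lambda$ is a lobe containing $\alpha$, then
\[G=G_\alpha\ast_{G_\alpha\cap G_{\{\Lambda\}}}G_{\{\Lambda\}}.\]
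\item[(b)] Any two distinct points are separated by a cut vertex of some orbital digraph.
\item[(c)] $G$ has a finest lobe system, possibly trivial, whose lobe group $H$ has an orbital digraph with more than one end. The point stabilisers of $H$ contain translations of the tree that Lemma~\ref{lem:vertextree} assigns to any such digraph.
\end{enumerate}
In cases {\rm(b)} and {\rm(c)}, every suborbit of $G$ has infinite span, and no orbital digraph has more than one edge-end.
\end{thm}

\begin{proof}
Two points are separated by a cut vertex of some orbital digraph if and only if they fail to be collinear in some lobe system. If two distinct points are collinear in every lobe system, their orbital digraph has the finest lobe system, by Lemma~\ref{lem:basic}(2). So (b) holds exactly when there is no finest lobe system.

Suppose there is one, with lobe group $H$. By Lemma~\ref{lem:basic}(3), $H$ has no orbital digraph of connectivity one. If some orbital digraph of $H$ has more than one end, Lemma~\ref{lem:translation} gives (c). Otherwise the system is non-trivial, and any orbital digraph joining collinear points is canonical. The group $G$ acts on its block-cut-vertex tree with a single edge as fundamental domain, so \cite[Chapter I, Theorem 6]{serre} gives the amalgam, as in \cite[Theorem 5.2]{smith:orbital}.

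By Theorem~\ref{thm:unique}, a canonical orbital digraph has the finest lobe system, so the cases are exclusive. They are realised by $\aut Y$ and by the groups of Theorems~\ref{thm:example2} and~\ref{thm:example1}, respectively. The last statement is Theorem~\ref{thm:existence}.
\end{proof}

We do not claim that the tree in case (c) is independent of the orbital digraph chosen.

It remains to say which groups with a non-trivial lobe system are primitive. For box products, and more generally in the presence of Tits' independence property, this is decided by the local actions \cite{smith:product,rs}. For arbitrary groups, a necessary condition is given in \cite[Theorem 2.5]{smith:directed}. Lemma~\ref{lem:straight} yields a condition that is both necessary and sufficient.

Let $\cL$ be a lobe system of a permutation group $G$, not now assumed primitive, and put $T=T_\cL$. For a vertex $v$ of $T$, let $\Omega_r(v)$ be the set of points at distance $r$ from $v$. Call an equivalence relation on $\Omega_r(v)$ {\em transverse} if each class meets each component of $T-v$ at most once.

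\begin{thm}\label{thm:criterion}
Suppose $\cL$ is non-trivial and $G$ is transitive on the edges of $T$. Then $G$ is primitive on $\Omega$ if and only if the lobe group is primitive and, for every vertex $v$ and every $r\geq2$, equality is the only transverse $G_v$-congruence on $\Omega_r(v)$.
\end{thm}

\begin{proof}
Suppose the conditions hold, and let $\equiv$ be a $G$-congruence other than equality. Choose distinct equivalent points whose distance $2r$ is least, and let $v$ be their midpoint. Two points of $\Omega_r(v)$ in the same component of $T-v$ are at distance less than $2r$, so $\equiv$ is transverse on $\Omega_r(v)$. Hence $r=1$, and $v$ is a lobe. As the lobe group is primitive, this lobe lies in one class, and therefore so does every lobe. Since $T$ is connected, $\equiv$ is universal.

Conversely, suppose $G$ is primitive. The tree $T$ has no leaves, so $\Omega$ is infinite, and the lobe group is primitive by Lemma~\ref{lem:basic}. Let $\sim_v$ be a transverse $G_v$-congruence on $\Omega_r(v)$ other than equality. Transport it to a relation $\sim_w$ for each $w\in v^G$. Together these relations generate a $G$-congruence, which must be universal. Take two distinct collinear points, and a shortest chain
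\[\alpha_0\sim_{v_1}\alpha_1\sim_{v_2}\dots\sim_{v_n}\alpha_n\]
joining them. Consecutive points of the chain are distinct, and so are consecutive vertices $v_i$. By transversality, Lemma~\ref{lem:straight} applies. It gives $2=d(\alpha_0,\alpha_n)\geq2r$, so $r=1$.
\end{proof}

\end{document}
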